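\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\half}{\tfrac12}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\head}[1]{\par\smallskip\emph{#1.}---}

\begin{document}
\title{\bf Appell--Lauricella functions: algebraic transformations and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of finding all identities between hypergeometric functions with algebraically related arguments goes back to Kummer and Goursat. It is solved here for Appell's $F_1$ and Lauricella's $F_D$, in any number $n\ge2$ of variables and for all complex parameters at which the differential system is irreducible. Unless the monodromy group is finite, or is one of the finitely many arithmetic lattices of Deligne and Mostow, every algebraic transformation is composed of permutations of the singular points and members of five explicit families. These families occur only for $n\le5$. For $n\ge10$ the permutations are the only transformations. The proof uses Hodge theory to give any transformation a free parameter, and then studies the limit in which this parameter is large.
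\end{abstract}

\section{Introduction}

The Gauss hypergeometric function, and with it every Legendre function, is the integral of a product of powers with four singular points. With $N=n+3$ points one obtains
\begin{equation}\label{eq:period}
\int\omega_\mu,\qquad \omega_\mu=\prod_{i=1}^N(x-z_i)^{-\mu_i}\,dx,\qquad \sum_i\mu_i=2.
\end{equation}
Up to an elementary factor this is a function of $n$ cross-ratios: Appell's $F_1$ if $n=2$, and Lauricella's $F_D$ in general. Permuting the $z_i$ gives identities like those of Euler and Pfaff. Deeper identities relate two such functions whose arguments are connected by an algebraic correspondence.

For $n=1$ the search for these began with Kummer and Goursat \cite{Kummer,Goursat}, and Vid\=unas \cite{Vidunas} classified the rational changes of variable. Maier \cite{Maier} extended Ramanujan's transformations of elliptic integrals to Legendre functions of fractional degree. Each of his identities comes from an algebraic curve on which two differential equations coincide, and his paper ends by raising the question of further such curves.

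In several variables, examples have accumulated one at a time. There are quadratic transformations due to Carlson \cite{Carlson}, relations among monodromy groups and associated identities due to Sauter and to Deligne and Mostow \cite{Sauter,DM93}, and formulas connected with iterated means \cite{KS,MO}. Yu and Zheng \cite{YZ} unified many of these, and found new series for $n=3$, using surfaces with two fibrations. Explicit formulas were derived from their construction in \cite{WYZ}. The earlier completeness results known to me concern the commensurability classes of the $104$ cases in which the monodromy group is a lattice in $PU(1,n)$ \cite{KM,McMullen,YZ}.

\head{Overview of results}All algebraic transformations are determined for $n\ge2$, with no restriction on their degree and no assumption that the parameters are real or the monodromy discrete. Apart from the finite and arithmetic cases, they are generated by permutations and five families (Theorem~\ref{thm:main}).

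The family with the most variables is closely tied to Legendre functions. Let $P,Q$ be positive definite real binary quartics, and let $I(w),J(w)$ be the invariants of $wP+Q$. If $a,b>0$ and $a+b=\half$, then
\begin{equation}\label{eq:striking}
\int_{-\infty}^{\infty}\frac{dx}{P^aQ^b}=\frac{2\pi}{B(a,b)}\int_0^\infty w^{a-1}I(w)^{-1/4}\,
\mathrm{P}_{-1/6}\!\left(\frac{J(w)}{2I(w)^{3/2}}\right)dw .
\end{equation}
This follows from the beta integral and Ramanujan's signature-$6$ identity, which is $I_6'(i)$ of \cite{Maier} at order zero. Inequivalent complex pairs $(P,Q)$ can have the same $I(w)$ and $J(w)$, and this yields a transformation of $F_D$ in five variables with a free parameter. It will be seen that nothing of the kind exists in six or more.

\head{Methods}A transformation also relates the Galois conjugates of the two systems, which were used as invariants of lattices in \cite{KM,McMullen}. Here they are used to deform the parameters. An infinitesimal Torelli argument in the manner of Griffiths \cite{Griffiths} disposes of the conjugates whose period domain has higher rank. Once there is a free parameter $t$, the integrand is $e^{tW}\omega_\mu$, and the transformation must preserve the critical values of $W$. These are the canonical coordinates on a Hurwitz space \cite{Dubrovin}. By Royden's theorem, a non-trivial transformation or its inverse must send some interior hypersurface to the boundary, and such hypersurfaces can be listed.

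\head{Applications}For $0<\mu_i<1$ the theorem describes all algebraic local isometries between Thurston's spaces of flat cone spheres \cite{Thurston}. For $n\ne3$, the method also shows that allowing derivatives in an identity brings no new changes of variable. Identities that hold only on proper subvarieties, such as those of \cite{Nakano}, are not considered.

\head{Structure of paper}Section~\ref{sec:norm} fixes notation and derives the asymptotic invariants. The results are stated in section~\ref{sec:main}. Section~\ref{sec:aux} develops the tools, and section~\ref{sec:deriv} gives the proofs. Section~\ref{sec:gauge} treats identities involving derivatives.

\section{Normalizations and asymptotics}\label{sec:norm}

Throughout, $n\ge2$, $N=n+3$, and $M$ is the moduli space of $N$ distinct labelled points on $\PP^1$. A \emph{weight} is a vector $\mu\in\CC^N$ with sum $2$. When $(z_{n+1},z_{n+2},z_N)=(1,0,\infty)$, the periods (\ref{eq:period}) satisfy the rank-$(n+1)$ system $\E_\mu$ of $F_D(a;b_1,\dots,b_n;c;z)$, where
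\[
\mu=\bigl(b_1,\dots,b_n,\;1+a-c,\;c-\textstyle\sum b_i,\;1-a\bigr).
\]
The system is irreducible exactly when $\mu$ is \emph{nonresonant}, i.e., has no integer entry. The periods are then all of its solutions. For any $\mu$, the ratios of solutions give a multivalued, locally biholomorphic \emph{developing map} $M\to\PP^n$. Curves that it takes into lines are called \emph{geodesics}. Monodromy groups are understood projectively.

\begin{definition*}
A \emph{transformation} $\mu\to\nu$ is a germ $\Phi$ of a biholomorphism of $M$, with algebraic graph, such that the solutions of $\E_\mu$ are the functions $\theta\cdot(F\circ\Phi)$, for one fixed $\theta$ and all solutions $F$ of $\E_\nu$. A \emph{relabelling} is a transformation induced by a permutation of the points.
\end{definition*}

Equivalently, $\Phi$ intertwines the developing maps. Since $n\ge2$, this holds if and only if it takes geodesics to geodesics. A transformation will often be replaced by an analytic continuation of itself.

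Keep only $z_N=\infty$ fixed, and identify $T_zM$ with $\CC^{N-1}/\langle\mathbf1,z\rangle$. The periods are translation invariant and homogeneous, and satisfy $(z_i-z_h)\partial_i\partial_hF=\mu_h\partial_iF-\mu_i\partial_hF$. In the coordinates $z_1,\dots,z_n$ the system $\E_\mu$ therefore reads
\begin{equation}\label{eq:system}
\Hess F(X,X)+dF(G_\mu(X))=\rho(X)F,\qquad G_\mu(X)_i=\sum_{h\ne i,N}\mu_h\frac{(X_i-X_h)^2}{z_i-z_h},
\end{equation}
with $\rho$ independent of $F$. The geodesics are given by $\ddot z\equiv G_\mu(\dot z)$ modulo $\mathbf1,z,\dot z$. This congruence is unaffected by a varying affine change of the coordinate $x$.

\begin{lemma}\label{lem:affine}
For fixed $\Phi$, the set $A(\Phi)$ of pairs $(\mu,\nu)$ for which $\Phi$ is a transformation is an affine subspace. On it, each of $\mu,\nu$ determines the other.
\end{lemma}
\begin{proof}
The map $G_\mu$ is linear in $\mu$. Also, $G_\mu(e_i)_h=\mu_i/(z_h-z_i)$ for $h\ne i$, so the class of $G_\mu(e_i)$ modulo $\mathbf1,z,e_i$ determines $\mu_i$.
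\end{proof}

A \emph{pencil} is a family of weights $\mu+t\delta$, with $0\ne\delta\in\ZZ^N$, in which no entry is a constant integer. A transformation of pencils is a single $\Phi$ that is a transformation for all $t$. Write $\omega_{\mu+t\delta}=e^{tW}\omega_\mu$, so that $\varphi=e^W$ is a rational function of $x$. Call $z_i$ \emph{inert} if $\delta_i=0$, and call the zeros of $dW$ \emph{critical}. Together these are the $n+1$ \emph{special points} $x_0,\dots,x_n$. Put $u_j=W(x_j)$ and $w_j=e^{u_j}$.

By Riemann's existence theorem, the ratios of the $w_j$ determine $z$ up to finitely many choices, and these choices form an unramified covering where the $w_j$ are distinct. Thus for general $z$ the special points are distinct, and the $u_j$, modulo a common additive constant, are local coordinates. Write $\partial_j=\partial/\partial u_j$ from now on. Define $\psi_j$ by
\[
\omega_\mu\sim\psi_j\,(W-u_j)^{-\epsilon_j}\,dW,\qquad x\to x_j,
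\]
where $\epsilon_j=\half$ at a critical point and $\epsilon_j=\mu_i$ at an inert point $z_i$.

\begin{lemma}\label{lem:inv}
An algebraic germ $\Phi$ is a transformation of pencils if and only if, for some matching of the special points, it preserves all the forms $d(u_j-u_k)$ and $d\log(\psi_j/\psi_k)$.
\end{lemma}
\begin{proof}
Let the \emph{thimble} $\gamma_j$ be the lift by $\varphi$ of the segment $[0,w_j]$ that ends at $x_j$, or the difference of the two such lifts if $x_j$ is critical. Put $F_j=\int_{\gamma_j}e^{tW}\omega_\mu$, regularized at an inert end if necessary. Locally uniformly near a general $z$, Laplace's method gives
\[
\log F_j=tu_j+\log\psi_j+c_j(t)+O(1/t),\qquad t\to+\infty .
\]
Insert this in (\ref{eq:system}) and set $Y_j=du_j(X)$. Up to terms independent of $j$, the coefficients of $t^2$ and $t$ give
\[
du_j(G_\delta)=-Y_j^2,\qquad \Hess u_j+du_j(G_\mu)=-d\log\psi_j(G_\delta)-2Y_j\,d\log\psi_j(X).
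\]
With $\alpha_{jl}=\partial_l\log(\psi_j/\psi_0)$, so that $\sum_l\alpha_{jl}=0$, the geodesics are thus given by
\begin{equation}\label{eq:geo}
\ddot u_j\equiv-t\dot u_j^2+\sum_l\alpha_{jl}(\dot u_l-\dot u_j)^2\pmod{\mathbf1,\dot u}.
\end{equation}
This proves sufficiency.

Conversely, $d\Phi$ must preserve the map $Y\mapsto(Y_j^2)$, taken modulo $\mathbf1,Y$, which is non-zero since $n\ge2$. If a hyperplane $\sum c_jY_j=0$, with $\sum c_j=0$, is invariant under this map, then $\sum c_jY_j^2$ has rank at most $2$. So the invariant hyperplanes are the $Y_j=Y_k$. A linear map permuting these is a scalar times a permutation, and the scalar must be $1$. Hence the $d(u_j-u_k)$ are preserved.

Let $\beta_{jl}$ be the difference of the two arrays $\alpha_{jl}$. Setting $\dot u_j=\dot u_k$ in (\ref{eq:geo}) shows that $\beta_{jl}=\beta_l$ is independent of $j\ne l$. The difference of the two right sides is then $(\sum\beta_l)\dot u_j^2$ modulo $\mathbf1,\dot u$. So $\sum\beta_l=0$, whence $\beta_{ll}=\beta_l$ too. As $\beta_{0l}=0$, all $\beta_{jl}$ vanish.
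\end{proof}

The derivatives of $\psi_j/\psi_k$ can be computed. Choose the coordinate so that $\infty$ is neither marked nor special. For distinct $j,k,l$ put
\[
g(x)=\log\Bigl[(x-x_j)(x-x_k)\prod_i(x-z_i)^{-\mu_i}\Bigr],\qquad \xi=\frac1{x_j-x_l}-\frac1{x_k-x_l}.
\]
Then
\begin{equation}\label{eq:var}
\partial_l\log\frac{\psi_j}{\psi_k}=
\begin{cases}\mu_i\,\xi/W'(x_l),&x_l=z_i\text{ inert},\\
-\xi\,g'(x_l)/W''(x_l),&x_l\text{ critical}.\end{cases}
\end{equation}
In the first case only $z_i$ moves, and $\psi_j$ is proportional to $(x_j-z_i)^{-\mu_i}$. In the second, points with fixed $W$-value move with velocity $v=-\partial_lW/W'$. These include the $z_i$ and the special points other than $x_l$. The only pole of $v$ is at $x_l$, so after a varying M\"obius change of coordinate
\begin{equation}\label{eq:v}
v=-\frac1{W''(x_l)(x-x_l)} .
\end{equation}
Along this flow the logarithmic derivative of $\omega_\mu$ is $v'(x)-\sum\mu_i\bigl(v(x)-v(z_i)\bigr)/(x-z_i)$. Subtracting its values at $x_j$ and $x_k$ gives (\ref{eq:var}).

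\section{Main results}\label{sec:main}

\subsection{The basic transformations}

Let $P,Q$ be binary forms of equal degree, and put $f_w=wP+Q$ and $\omega=P^{-a}Q^{-b}dx$. The invariants of a quartic $\sum q_mx^m$ are
\[
I=12q_0q_4-3q_1q_3+q_2^2,\qquad J=72q_0q_2q_4+9q_1q_2q_3-27q_1^2q_4-27q_0q_3^2-2q_2^3 .
\]

\begin{definition*}
Each \emph{basic map} sends the singular points of $\omega$ to those of a form $\tilde\omega$, as follows. In the last three cases $a+b=\half$ and $\tilde\omega=\tilde P^{-a}\tilde Q^{-b}dx$, and both $f_w$ and $\tilde f_w=w\tilde P+\tilde Q$ are regarded as binary quartics.
\begin{itemize}
\item[$\mathsf B$.] $f_w=r_2x^2+r_1x+r_0$ and $\tilde\omega=w^{a-1}(r_1^2-4r_0r_2)^{1/2-a-b}\,r_2^{a+b-1}dw$.
\item[$\mathsf C$.] $f_w$ is cubic, $a+b=\frac23$ and $\tilde\omega=w^{a-1}(\operatorname{disc}f_w)^{-1/6}dw$. The form $P$ may have a double root.
\item[$\mathsf R$.] $f_w=\sum q_mx^m+wx^2$, and $\tilde f_w$ is its resolvent,
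\[
x^3+(q_2+w)(x^2-4q_0q_4)+(q_1q_3-4q_0q_4)x+q_1^2q_4+q_0q_3^2 .
\]
\item[$\mathsf L$.] $f_w=x(r_2x^2+r_1x+r_0)$ and $\tilde f_w=x(\tilde r_2x^2-2r_1x+\tilde r_0)$, where $\tilde r_0\tilde r_2=r_1^2-4r_0r_2$ is a factorization into linear functions of $w$.
\item[$\mathsf T$.] $P,Q$ are coprime, with root multiplicities as in the table below. So are $\tilde P,\tilde Q$, and $\tilde f_w$ has the same invariants $I,J$ as $f_w$ for all $w$.
\end{itemize}
\end{definition*}

\begin{theorem}\label{thm:basic}
The basic maps are transformations between the following weights, for all complex $a,b$ with the indicated sum. In each of its four cases, $\mathsf T$ has a branch that is not a relabelling.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
\hline
Label&$n$&$a+b$&$\mu$&$\nu$\\
\hline\hline
$\mathsf B$&$2$&any&$(a,a,b,b,2-2a-2b)$&$(a+b-\half,a+b-\half,1-a-b,1-a,1-b)$\\
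\hline
$\mathsf C$&$2$&$\frac23$&$(2a,a,b,b,b)$&$(\frac16,\frac16,\frac16,1-a,\frac76-b)$\\
&$3$&$\frac23$&$(a,a,a,b,b,b)$&$(\frac16,\frac16,\frac16,\frac16,1-a,1-b)$\\
\hline
$\mathsf R$&$3$&$\half$&$(2a,2a,b,b,b,b)$&$(a,a,a+\half,b,b,b)$\\
\hline
$\mathsf L$&$3$&$\half$&$(a,a,b,b,\half,\half)$&$\mu$\\
\hline
$\mathsf T$&$3$&$\half$&$(3a,a,b,b,b,b)$&$\mu$\\
&$3$&$\half$&$(2a,a,a,2b,b,b)$&$\mu$\\
&$4$&$\half$&$(2a,a,a,b,b,b,b)$&$\mu$\\
&$5$&$\half$&$(a,a,a,a,b,b,b,b)$&$\mu$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{remark*}
Much of this table is known. For $n=2$ see \cite{Carlson,Sauter,DM93}, and for $\mathsf C,\mathsf R$ with $n=3$ see \cite{YZ,WYZ}. The first row of $\mathsf T$ has the weights of a formula in \cite{MO}. The surfaces in \cite{YZ} with branch curves of bidegrees $(2,2)$ and $(1,1)$ lead to the weights in its last row, so no priority is claimed for $\mathsf T$. Its geometry is that of the constructions of Recillas and Donagi \cite{Recillas,Donagi}. The map $\mathsf L$ is a Mellin transform of Landen's transformation. The main new assertion is that the table is complete.
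\end{remark*}

\subsection{The classification}

\begin{definition*}
A weight $\mu\in(0,1)^N$ is \emph{arithmetic} if it is rational, with least denominator $d$, and the sum of fractional parts $\sum_i\{k\mu_i\}$ is $1$ or $N-1$ for every $k\not\equiv\pm1\pmod d$ prime to $d$.
\end{definition*}

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\Phi\colon\mu\to\nu$ be a transformation between nonresonant weights. At least one of the following holds.
\begin{enumerate}
\item[\rm(i)] Both monodromy groups are finite.
\item[\rm(ii)] Both weights are arithmetic.
\item[\rm(iii)] $\Phi$ is a composite of relabellings, transformations in Theorem~\ref{thm:basic}, and their inverses.
\end{enumerate}
\end{theorem}

The first two cases are already understood. In (i) the developing maps are algebraic, so every element of $PGL_{n+1}(\CC)$ gives a transformation. This case occurs only for $n\le3$ \cite{Sasaki,CW}. In (ii) the monodromy groups are arithmetic lattices, and the transformations are the Hecke correspondences between them. There are finitely many arithmetic weights, all with $n\le9$ \cite{DM86,Mostow}, and their commensurability classes are listed in \cite{YZ}. These facts give the following.

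\begin{corollary}
Let $n\ge4$, and let $\mu$ be nonresonant and not arithmetic. Then $\mu$ has a transformation to a nonresonant weight, other than a relabelling, if and only if it is a permutation of
\[
(2a,a,a,b,b,b,b)\quad\text{or}\quad(a,a,a,a,b,b,b,b),\qquad a+b=\half .
\]
For $n\ge10$, every transformation between nonresonant weights is a relabelling.
\end{corollary}

\section{Auxiliary results}\label{sec:aux}

\subsection{Hodge structures}

The cotangent space $T_z^*M$ consists of the quadratic differentials with at most simple poles at the $z_i$. Evaluation at $x$ is, up to scale, the tangent vector $X=(1/(z_i-x))_i$. These directions form a rational normal curve $\mathcal C_z\subset\PP(T_zM)$ of degree $n-1$. Powers of $X$ will be taken componentwise.

\begin{lemma}\label{lem:cone}
If $n\ge3$, a transformation whose differential preserves the curves $\mathcal C_z$ is a relabelling.
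\end{lemma}
\begin{proof}
Consider paths in $M$ whose direction lies everywhere on $\mathcal C$. It is claimed that such a path can osculate a geodesic, with direction $x$ at the point of contact, exactly when $x$ is a marked point.

If $x$ is not marked, one may take $\dot z=X$, and then $\ddot z=-X^3+\dot xX^2$. By (\ref{eq:system}), $G_\mu(X)$ lies in the span of $X$ and $X^2$. The vectors $\mathbf1,z,X,X^2,X^3$ are independent by Vandermonde's determinant, since $N-1\ge5$. So there is no osculation. If $x=z_i$, take $\dot z=(z_i-x)X$. At the point in question $\dot z=e_i$ and $\ddot z_h=(1-\dot x)/(z_h-z_i)$ for $h\ne i$, so the choice $1-\dot x=\mu_i$ gives osculation. The point $z_N$ is covered by symmetry.

Thus $d\Phi$ induces an isomorphism of spheres taking the set of points $z$ to the set $\Phi(z)$.
\end{proof}

For $\alpha\in(\CC\setminus\ZZ)^N$ with integer sum, let $V_\alpha$ be the local system on $M$ of twisted cohomology groups containing the class of $\omega_\alpha$. It depends only on $\alpha$ modulo $\ZZ^N$, and is dual to $V_{-\alpha}$. Write an algebraic germ as $\Phi=\sigma'\circ\sigma^{-1}$, with \'etale maps $\sigma,\sigma'$ from a smooth irreducible quasi-projective variety $Z$ to $M$. If $\Phi$ is a transformation of nonresonant weights, then
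\begin{equation}\label{eq:local}
\sigma^*V_\mu\cong\sigma'^*V_\nu\otimes\chi
\end{equation}
for some local system $\chi$ of rank one.

If $\alpha\in(0,1)^N$ is rational, $V_\alpha$ is an eigenspace in the cohomology of a family of cyclic covers. It is a polarized complex variation of Hodge structure of signature $(p,q)=(\sum\alpha_i-1,\,N-1-\sum\alpha_i)$, and $V^{1,0}_\alpha$ consists of the products of $\omega_\alpha$ with polynomials of degree less than $p$ \cite[\S2]{DM86}. Call $\alpha$ \emph{indefinite} if $pq\ne0$. As for any family of curves, the derivative of the period map is dual to the multiplication
\begin{equation}\label{eq:mult}
V_\alpha^{1,0}\otimes V_{1-\alpha}^{1,0}\longrightarrow T^*_zM .
\end{equation}
Call two such vectors $\alpha,\beta$ \emph{linked} if there is a non-zero morphism $\sigma^*V_\alpha\to\sigma'^*V_\beta\otimes\chi$ with $\chi$ of finite order.

\begin{lemma}\label{lem:hodge}
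Let $\alpha,\beta$ be linked, and let one of them be indefinite. Then both have infinite monodromy and the same signature $(p,q)$. If $p=1$ then $(\alpha,\beta)\in A(\Phi)$. If $q=1$ then $(1-\alpha,1-\beta)\in A(\Phi)$. If $p,q\ge2$ then $d\Phi$ preserves the curves $\mathcal C_z$.
\end{lemma}
\begin{proof}
By \cite[Proposition 1.13]{Deligne}, a polarizable complex variation on $Z$ is a direct sum of variations with irreducible local systems, and an irreducible local system carries at most one such structure up to renumbering. Say $\alpha$ is indefinite. In a non-trivial splitting $\sigma^*V_\alpha=V_1\oplus V_2$, the summands can be numbered so that $V_1^{1,0}$ and $V_2^{0,1}$ are non-zero. This gives two non-zero elements whose product in (\ref{eq:mult}) vanishes, which is impossible. So $\sigma^*V_\alpha$ is irreducible, and remains so on finite covers. The morphism is therefore an isomorphism of Hodge structures.

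If $p=1$, the period maps are the developing maps. The case $q=1$ is the complex conjugate of this. If $p,q\ge2$, a tangent vector acts by a $p\times q$ Hankel matrix, which has rank one exactly on $\mathcal C_z$.
\end{proof}

\begin{lemma}\label{lem:jump}
Suppose that (\ref{eq:local}) holds, with $\mu,\nu$ nonresonant. Then $(\mu,\nu)$ lies in an affine subspace $\A$, defined over $\mathbb Q$, with the following properties.
\begin{enumerate}
\item[\rm(a)] If $(\alpha,\beta)\in\A$ is rational and nonresonant, and $k$ is prime to its denominators, then $\{k\alpha\},\{k\beta\}$ are linked.
\item[\rm(b)] If $\dim\A>0$, there is such a point for which $\{\alpha\}$ or $\{\beta\}$ is indefinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y\to Z$ be the family whose fibre is the product of the two punctured spheres. A rank-one local system $\mathcal L$ on $Y$ is given by exponents $-\alpha,\beta$ on the two factors and a local system $\chi$ on $Z$. For nonresonant exponents the fibres have cohomology only in degree $2$, so
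\[
H^2(Y,\mathcal L)=\operatorname{Hom}(\sigma^*V_\alpha,\sigma'^*V_\beta\otimes\chi).
\]
By \cite[Theorem 1.1]{BW}, the set of $\mathcal L$ with $H^2(Y,\mathcal L)\ne0$ is a finite union of torsion translates of subtori. It is also stable under automorphisms of $\CC$. Take a translate containing the point (\ref{eq:local}). Its image in the torus of exponents is the image of a rational affine subspace $\A\ni(\mu,\nu)$, and torsion points of the image lift to torsion points. This proves (a).

For (b), move from a nonresonant rational point $(\alpha,\beta)$ in an integral direction $(\delta,\delta')$ of $\A$, say with $\delta\ne0$. At least two $\delta_i$ are non-zero, so the periodic step function $\sum\{\alpha_i+t\delta_i\}$ has mean strictly between $1$ and $N-1$. If it took only these two values between its jumps, it would both fall and rise by $N-2$. That requires $N-2$ positive and $N-2$ negative $\delta_i$, contradicting $N\ge5$.
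\end{proof}

\subsection{Walls}

Fix a pencil. Let $\widetilde M$ be the normalization of $M$ in the field generated by the special points. The $w_j$ define a quasi-finite map from $\widetilde M$ to the torus $U=(\CC^*)^{n+1}/\CC^*$. By Zariski's main theorem, $\widetilde M$ is an affine open subset of the normalization $\mathcal X$ of $U$ in the same field.

A $(j,k)$-\emph{wall} is an irreducible divisor of $\mathcal X$ on which $w_j/w_k$ is constant. It is \emph{interior} if it meets $\widetilde M$, and otherwise is a \emph{boundary} wall. The complement of $\widetilde M$ has pure codimension one and lies over the diagonals $w_j=w_k$, so it is the union of the boundary walls.

Let $y$ be $u_j-u_k$ minus its value on the wall. The possible walls are read off from the branch cycles of $\varphi$ and the sheets that carry the inert points. The last column gives the exponents of $y$ in $\psi_j,\psi_k$.
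\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Behaviour of $x_j,x_k$&Wall&Local model&Exponents\\
\hline\hline
they remain distinct&interior&&$0,\ 0$\\
two critical points merge&interior&$W=x^3-sx$, $\ y\sim s^{3/2}$&$-\frac16,\ -\frac16$\\
inert (weight $m$) meets critical&interior&$W=x^2$, $\ y=x_j^2$&$\frac{m-1}2,\ -\frac m2$\\
inert (weight $m$) meets inert ($m'$)&boundary&$W=x$&$-m',\ -m$\\
node&boundary&$W=x+s/x$, $\ y\sim s^{1/2}$&$\kappa-\half,\ \kappa-\half$\\
\hline
\end{tabular}
\end{center}
A \emph{node} arises when two critical values with the same branch cycle collide. A set $S$ of marked points, with $2\le|S|\le N/2$ and $\sum_S\delta_i=0$, then shrinks to size $s$, and $\kappa=1-\sum_S\mu_i$. For the $|S|-2$ special points inside this cluster, $\psi_l$ has exponent $2\kappa$. In all other cases $\psi_l$ has exponent $0$ for $l\ne j,k$. When all these remaining exponents are $0$, the last column is called the \emph{type} of the wall.

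Call a wall \emph{reflecting} if $\partial_l\log(\psi_j/\psi_k)=O(y)$ for all $l\ne j,k$. A reflecting interior wall is a \emph{mirror}. A collision of inert points and a node with $|S|=2$ are both reflecting, because $\psi_j/\psi_k$ is then a constant times a power of $y$ times $1+O(y)$. For the node this holds because $y\mapsto-y$ exchanges $x_j$ and $x_k$. For the collision it follows on writing $\omega_\mu=(W-u_j)^{-m}(W-u_k)^{-m'}h(W)\,dW$.

A boundary wall of type $(0,0)$ is a node with $|S|=2$ and $\kappa=\half$. Call this a \emph{simple node}. Replacing the two colliding points by one inert point of weight $\half$ gives the \emph{merged pencil}, on $N-1$ points. Up to constant factors in the $\psi_l$, its functions $u_l,\psi_l$ are the restrictions of the original ones. This is clear for $l\ne j,k$. Near the collision, $W\approx W_0+s/x$ and $\omega_\mu\approx h(x)x^{-1/2}dx$. So $W''(x_j)\sim2W_0'(0)/x_j$, and $\psi_j$ tends to a constant times $h(0)W_0'(0)^{-1/2}$, as required.

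Now let $\Phi$ be a transformation of pencils. By Lemma~\ref{lem:inv} it identifies the two tori $U$ by a translation. The normalization $\mathcal Z$ of $U$ in the compositum of the two fields is finite over both spaces $\mathcal X,\mathcal X'$. Say that $\Phi$ \emph{carries} one wall to another if they are images of the same divisor of $\mathcal Z$. Every wall is carried to some wall. Types and the reflecting property are preserved.

\begin{lemma}\label{lem:royden}
If a transformation of pencils is not a relabelling, then it or its inverse carries a mirror to a boundary wall.
\end{lemma}
\begin{proof}
Suppose first that $\widetilde M$ and $\widetilde M'$ have the same inverse image in $\mathcal Z$. The closure of the graph of $\Phi$ in $M\times M$ is then finite over both factors. On each local branch the developing maps agree, so the branch is the graph of a local biholomorphism. The normalized graph is thus an unramified covering of both factors, and $\Phi$ lifts to an automorphism of the Teichm\"uller space of the $N$-punctured sphere. For $N\ge5$ every such automorphism is a mapping class \cite{Royden,EK}. So $\Phi$ is a relabelling.

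Otherwise, an interior wall on one side corresponds to a boundary wall on the other. Every interior wall has a type, with sum $0$, $-\frac13$ or $-\half$. A node with $|S|\ge3$ has a type only if $\kappa=0$, and the sum is then $-1$. The boundary wall is therefore one of the reflecting ones, and the interior wall is a mirror.
\end{proof}

\begin{lemma}\label{lem:inert}
A transformation of pencils that matches two inert points of equal weight is a relabelling. In particular, if $n\ge3$ and a transformation carries a simple node to a simple node, it induces a relabelling of the merged pencils.
\end{lemma}
\begin{proof}
Let the matched points be $x_l=\zeta$ and $x'_l=\zeta'$, of weight $m$. When $u_l$ alone varies, only these points move. For $j,k\ne l$, the ratio $\psi_j/\psi_k$ is proportional to $[(x_j-\zeta)/(x_k-\zeta)]^{-m}$, and likewise on the other side. Hence $\zeta'$ is a M\"obius function of $\zeta$ that takes each $x_j$ to $x_j'$. It also matches the two forms $dW$, as both equal $du_l$. So it matches their poles and the inert points, which together are all the marked points.

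For the last assertion, the induced map is a transformation by Lemma~\ref{lem:inv}, and it matches the two new inert points.
\end{proof}

\subsection{Mirrors}

For a partition $\lambda$, write $\lambda a$ for the list $(\lambda_1a,\lambda_2a,\dots)$. The letters $a,b,c$ now denote affine functions of $t$.

\begin{theorem}\label{thm:mirror}
On a $(j,k)$-mirror, all special points other than $x_j,x_k$ are critical. There is a map $\pi\colon\PP^1\to\PP^1$, ramified at each of them, through which $\varphi$ factors and which has $\{x_j,x_k\}$ as a fibre. Up to order, the possibilities are these.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Family&Pencil&$\deg\pi$&Fibre\\
\hline\hline
\rm I&$(a,a,b,b,c,c)$ or $(a,a,b,b,c)$&$2$&$x_j+x_k$\\
&$(a,a,b,b,c)$, with $c$ constant&$2$&$2x_j$\\
\rm II&$(\lambda a,\lambda'b)$, with $\lambda,\lambda'\vdash4$ and $a+b=\half$&$4$&$2x_j+2x_k$\\
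\rm III&$(\lambda a,\lambda'b,\half)$, with $\lambda,\lambda'\vdash3$ and $a+b=\half$&$3$&$x_j+2x_k$\\
\rm IV&$(\lambda a,\lambda'b)$, with $\lambda,\lambda'\vdash3$ and $a+b=\frac23$&$3$&$3x_j$\\
\hline
\end{tabular}
\end{center}
In families {\rm II--IV}, the partitions give the multiplicities of the zeros and poles of $\pi$.
\end{theorem}
\begin{proof}
At an interior wall $y/(x_j-x_k)\to0$. So by (\ref{eq:var}), on a mirror every $x_l$ with $l\ne j,k$ is critical and satisfies $g'(x_l)=0$. With $u_j,u_k$ fixed, these $u_l$ are local coordinates on the mirror. The field (\ref{eq:v}) moves all the poles $p$ of $dg$. If $r_p$ are the residues, then
\[
\partial_lg+vg'=\sum_pr_p\frac{v(x)-v(p)}{x-p}=v(x)\,g'(x_l)=0 .
\]
The algebraic relation between the rational functions $\varphi$ and $dg/dW$ is therefore locally constant along the mirror. Let $\pi$ be the map from $\PP^1$ to the normalization of the curve that this relation defines. Then $dW=\pi^*dW_0$ and $dg=\pi^*dg_0$, for fixed forms on a fixed sphere.

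The values $u_l$ vary, so in general $\pi(x_l)$ is not a zero of $dW_0$. Hence $\pi$ is ramified at every $x_l$, and there is at least one such point. The only poles of $dg$ that are not poles of $dW$ are $x_j,x_k$. Their residues are $1$ or $1-\mu_i$, or $2$ or $2-\mu_i$ if they coincide, and are non-zero. So $\{x_j,x_k\}$ is a union of fibres. Two totally ramified fibres would leave no ramification for $x_l$, so it is a single fibre $\pi^{-1}(o)$.

It follows that $dW_0$ can vanish only at $o$. If its order there is $m\ge0$, it has $m+2$ poles. At a point over $o$ with ramification index $e$, the order of $dW$ is $e(m+1)-1$. The following cases result.
\begin{itemize}
\item $x_j\ne x_k$ and $m=1$. Both points are critical, with $e=1$.
\item $x_j\ne x_k$ and $m=0$. Each point is either inert with $e=1$ or critical with $e=2$. Comparing residues of $dg$ shows that two inert points have equal weights, and that a single one has weight $\half$.
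\item $x_j=x_k$. Then $m=0$, with $e=3$ if both are critical and $e=2$ if one is inert.
\end{itemize}
Over each pole of $dW_0$, the weights are the residues of $-dg-t\,dW$, and so are proportional to the ramification indices. Together with $N\ge5$ and the fact that the weights sum to $2$, this gives the table.
\end{proof}

\begin{lemma}\label{lem:triple}
Consider a pencil in family {\rm II} for which both partitions have a part $1$. It has a mirror with fibre $2x_j+2x_k$. Every pencil related to it by a transformation also has a mirror.
\end{lemma}
\begin{proof}
Write the integrand as $P^{-a}Q^{-b}dx$, and let a simple root of $P$ approach a simple root of $Q$. This is a simple node, say with indices $j,l$. In the limit $Q/P$ has degree $3$, and there is a further critical point $x_k$. Place the collision at the unramified point in the fibre of $x_k$. Nearby, the critical values of $Q/P$ at $x_j,x_l,x_k$ lie in a small disc and have branch cycles $(12),(12),(34)$.

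Colliding the first and third of these values gives an interior wall of type $(0,0)$. On it, some $wP+Q$ is proportional to $(x-x_j)^2(x-x_k)^2$. So $e^g$, being proportional to $(wP+Q)^{1/2}P^{-a}Q^{-b}$, is a function of $Q/P$. By (\ref{eq:var}) this wall is a mirror.

Continue one branch of a transformation to both walls, keeping the other special values in general position. Each wall is carried to a mirror or to a simple node. If both were carried to nodes, the new function $\varphi$ would have three equal transpositions as its branch cycles over a small disc. The sphere would then contain a surface of genus one, which is impossible.
\end{proof}

\section{Derivation of main results}\label{sec:derivation}

\head{The basic transformations}As in \cite{YZ,WYZ}, Theorem~\ref{thm:basic} is proved by exchanging two integrations. Put $s=a+b$ and $\varphi=-Q/P$. By Lemma~\ref{lem:affine}, one may assume that $a$ is large and general, and for $\mathsf B$ that $\half<s<1$. The thimbles form a graph onto which the complement of the poles of $\varphi$ retracts. Their integrals are therefore a basis of solutions. Now $f_w=P\cdot(w-\varphi)$ and
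\[
\int_0^\varphi w^{a-1}(\varphi-w)^{-s}dw=B(a,1-s)\,\varphi^{-b}.
\]
So Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_{\gamma_j}\omega=\mathrm{const}\cdot\int_0^{w_j}w^{a-1}\Pi_j(w)\,dw,\qquad
\Pi_j(w)=\int_{\gamma_j\cap\varphi^{-1}[w,w_j]}f_w^{-s}\,dx,
\end{equation}
with a non-zero constant that is locally independent of $P,Q$.

For $\mathsf B$ and $\mathsf C$ the inner integrand has three singular points, and $\Pi_j$ is a beta integral. It is a constant times $(r_1^2-4r_0r_2)^{1/2-s}r_2^{s-1}$ or $(\operatorname{disc}f_w)^{-1/6}$, respectively. The right sides of (\ref{eq:fubini}) are thus a basis of periods of $\tilde\omega$.

In the other cases $s=\half$, and the $w_j$ are the finite non-zero roots of the discriminant. Here $2\Pi_j$ is the period of $dx/\sqrt{f_w}$ over the cycle that vanishes at $w_j$. For $\mathsf R$ and $\mathsf T$ the quartics $f_w,\tilde f_w$ have the same invariants, so these periods agree up to sign. For $\mathsf L$ the two elliptic curves are related by the standard $2$-isogeny, so they agree up to constants. Applying (\ref{eq:fubini}) to both $\omega$ and $\tilde\omega$ identifies the solution spaces. In all cases the map is algebraic and locally invertible, because the ratios of the $w_j$ are coordinates on both sides.

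The existence of non-trivial branches of $\mathsf T$ follows from Lemma~\ref{lem:triple} and the next lemma, which completes the proof of Theorem~\ref{thm:basic}.

\begin{lemma}\label{lem:T}
For each pencil listed under $\mathsf T$, any mirror with fibre $2x_j+2x_k$ is carried to a simple node by some branch of $\mathsf T$.
\end{lemma}
\begin{proof}
Near the mirror, the branch cycles $\tau$ of $-Q/P$ are transpositions and $3$-cycles that generate $S_4$, and $\tau_j,\tau_k$ are disjoint transpositions. View $S_4$ as the affine group of $\mathbb F_2^2$, and let $\bar\tau\in S_3$ be the linear part of $\tau$. Then $\bar\tau_j=\bar\tau_k$.

Consider all systems of lifts $\tilde\tau$ of the $\bar\tau$ in which each $\tilde\tau$ has a fixed point. Such a lift has the same cycle type as $\tau$. The translation parts form a vector space of dimension $\sum\operatorname{rank}(1-\bar\tau)=6$. Requiring product $1$ and $\tilde\tau_j=\tilde\tau_k$ leaves dimension at least $3$, while the systems with a common fixed point have dimension $2$. So some solution generates $S_4$. It defines a rational function $-\tilde Q/\tilde P$ of degree $4$ with the same ramification data.

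The resolvent $\eta^3-3I(w)\eta+J(w)=0$ is a plane cubic. Its normalization is the triple cover with branch cycles $\bar\tau$, which has genus one, so the cubic is smooth. On this curve, $\eta$ spans the functions of trace zero whose poles are bounded by those of $w$. The same holds for the resolvent of $\tilde f_w$. Thus $\tilde\eta$ is a multiple of $\eta$, and after rescaling $(\tilde P,\tilde Q)$ the invariants agree.

This branch of $\mathsf T$ carries the mirror to a node, since $\tilde\tau_j=\tilde\tau_k$. The node has type $(0,0)$, so it is simple.
\end{proof}

\head{Reduction of pencils}Call a pencil \emph{reduced} if it has no mirror or is one of the following:
\begin{enumerate}
\item[(1)] a pencil in family III;
\item[(2)] $(1-3a,1-3a,2a,2a,2a)$;
\item[(3)] a pencil listed under $\mathsf T$;
\item[(4)] $(a,a,b,b,c,c)$, with $a,b,c$ distinct functions.
\end{enumerate}
Any pencil can be made reduced by at most three basic transformations or their inverses. To see this, go through Theorem~\ref{thm:mirror}.

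In family IV, apply $\mathsf C$. The result has at least three inert points, and hence no mirror. For $N\ge6$ the only other case is $(2a,2a,b,b,b,b)$. Its image under $\mathsf R$ is in none of the four families.

For $N=5$, the only member of family II outside family I is $(3a,a,2b,b,b)$, and this is the image of (2) under $\mathsf B$. To a pencil $(a,a,b,b,c)$, apply $\mathsf B$. The image is in family I only if two of $1-a-b$, $1-a$, $1-b$ coincide, which forces $a=b$. Its two pairs are then distinct, so a second application of $\mathsf B$ leaves family I. At most one further step is needed.

\begin{theorem}\label{thm:pencil}
Up to relabellings, a transformation between reduced pencils is the identity, a branch of $\mathsf T$ or $\mathsf L$, or the inverse of such a branch.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ is not a relabelling. By Lemma~\ref{lem:royden}, after inverting if necessary, it carries a $(j,k)$-mirror $H$ of the source to a boundary wall of the target. None of (1)--(4) occurs in the second or last row of Theorem~\ref{thm:mirror}. So $H$ has type $(0,0)$, and the boundary wall is a simple node. There are four possibilities for the source.

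\emph{Case (1).} The unique inert point is $x_j$, say. Take $l\ne j,k$. Moving $x_j$ to $x_l$ gives a $(j,l)$-wall of type $(-\frac14,-\frac14)$. No $(k,l)$-wall has this type, since $x_k,x_l$ are critical and every node has $\kappa\in\half\ZZ$. In the target, however, a loop about the node exchanges $x_j',x_k'$ and fixes $x_l'$. So the pairs $(j,l)$ and $(k,l)$ have the same types of wall, a contradiction.

\emph{Case (2).} No proper non-empty subset of the slopes $-3,-3,2,2,2$ has sum zero. So the source has no nodes, and its only types are $(0,0)$ and $(-\frac16,-\frac16)$. The target is related to $(3a,a,2b,b,b)$, and has a mirror by Lemma~\ref{lem:triple}. Being reduced and having a node, it is in family III. It then has a wall of type $(-\frac14,-\frac14)$, a contradiction.

This settles $N=5$. In particular, every transformation of pencils on five points is composed of relabellings, $\mathsf B^{\pm1}$ and $\mathsf C^{\pm1}$.

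\emph{Case (3).} The source belongs only to family II. By Lemma~\ref{lem:T}, a suitable $\Psi=\Phi\circ\mathsf T^{-1}$ carries a simple node to a simple node. By Lemma~\ref{lem:inert} it induces a relabelling of the merged pencils. The target thus has a simple node and no inert point, and it has a mirror by Lemma~\ref{lem:triple}. For $N\ge6$, only family II meets these conditions.

In that family the points colliding at a simple node have weights $a,b$, and the other weights add up, according to the sign of their slopes, to $3a$ and $3b$. So the merged pencil determines the whole pencil. After a relabelling, $\Psi$ is therefore a transformation of one pencil to itself that is the identity on the node. It preserves the differences of the $u_l$ up to constants, possibly exchanging $j$ and $k$, and restriction to the node shows that the constants vanish. But $(u_j-u_k)^2$ and the $u_l-\half(u_j+u_k)$, for $l\ne j,k$, are local coordinates along the divisor where the two marked points collide. Hence $\Psi$ is the identity.

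\emph{Case (4).} On $H$ the integrand is the pull-back, by the double cover $\pi$, of the integrand of the pencil $(a,b,c,\half,\half)$. The special points of the latter are the two branch points and $\pi(x_j)$. By their definition, the functions $u_l,\psi_l$ agree upstairs and downstairs. By Lemma~\ref{lem:inv}, $\Phi$ induces a transformation from this five-point pencil to the merged target. It matches $\pi(x_j)$ with an inert point of weight $\half$.

If this induced map is a relabelling, one of $a,b,c$ equals $\half$. If it is not, then $(a,b,c,\half,\half)$ is a source or target of $\mathsf B$ or $\mathsf C$. It must then contain two disjoint equal pairs, or three equal entries, or entries of the form $e,e,\half-e$. As $a,b,c$ are distinct and non-zero, again one of them equals $\half$.

So the source is $(a,a,b,b,\half,\half)$, and on $H$ its two inert points have the same value of $Q/P$. The map $\mathsf L$ exchanges the inert values with the two critical values. It therefore carries $H$ to a node, which is simple because it has type $(0,0)$. By Lemma~\ref{lem:inert}, $\Phi\circ\mathsf L^{-1}$ induces a relabelling of the merged pencils. In particular it matches the two inert points of its source with inert points of weight $\half$. By the same lemma it is a relabelling.
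\end{proof}

\head{Proof of Theorem~\ref{thm:main}}Assume that $\Phi$ is not a relabelling. By Lemmas~\ref{lem:cone} and~\ref{lem:hodge}, every linked indefinite pair has $p=1$ or $q=1$. It will first be shown that, outside cases (i) and (ii), $(\mu,\nu)$ lies in a rational affine subspace of $A(\Phi)$ of positive dimension. Take $\A$ from Lemma~\ref{lem:jump}.

If $\dim\A>0$, consider the rational points of $\A$ near the point supplied by part (b). They all have the same signature. By Lemma~\ref{lem:hodge}, their fractional parts, or those of their negatives, lie in $A(\Phi)$. So the direction space of $A(\Phi)$ contains that of $\A$. Both subspaces contain $(\mu,\nu)$, and hence $\A\subset A(\Phi)$.

If $\dim\A=0$, then $\mu,\nu$ are rational. The monodromy preserves a lattice over a ring of cyclotomic integers, so if no conjugate $\{k\mu\}$ is indefinite, (i) holds. Otherwise, whenever $\{k\mu\}$ or $\{k\nu\}$ is indefinite, one of the two points $(\{\pm k\mu\},\{\pm k\nu\})$ lies in $A(\Phi)$. If this point is always $(\mu,\nu)$, then (ii) holds. If not, $A(\Phi)$ contains a rational line through $(\mu,\nu)$.

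Now take the rational subspace just found. Each of its nonresonant rational points lies on a rational line inside it, along which $\Phi$ is a transformation of pencils. By the reduction above and Theorem~\ref{thm:pencil}, $\Phi$ is given along this line by a chain of at most seven basic transformations or inverses, separated by relabellings. There are finitely many patterns for such a chain, and each is valid on an affine subspace of weights. These subspaces contain all the nonresonant rational points, which are Zariski dense. So one of them contains $(\mu,\nu)$, and (iii) holds.\qed

\section{Identities involving derivatives}\label{sec:gauge}

In \cite{Maier}, transformations are combined with differential recurrences that shift the parameters by integers. One may likewise allow identities of the form $F=\theta\cdot D(\tilde F\circ\Phi)$, where $D$ is a linear differential operator with algebraic coefficients. If such an identity matches the two solution spaces, then (\ref{eq:local}) holds for a suitable $Z$.

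\begin{theorem}
Let $n\ne3$, and suppose that an algebraic germ $\Phi$ satisfies (\ref{eq:local}) for nonresonant weights with infinite monodromy. Then $\Phi$ is one of the maps in cases {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:main}, possibly for other weights. In particular, it is a relabelling if $n\ge10$.
\end{theorem}
\begin{proof}
As in the preceding proof, Lemma~\ref{lem:jump} supplies a linked indefinite pair. If $p=1$ or $q=1$, apply Lemma~\ref{lem:hodge} and Theorem~\ref{thm:main}. Otherwise $n\ge4$, and $d\Phi$ preserves the curves $\mathcal C_z$.

A local section $x=x(z)$ of $\mathcal C$ determines a field of tangent planes $\langle X,X^2\rangle$ and a field of osculating spaces $\langle X,X^2,X^3\rangle$. Where $x$ is not marked, differentiation gives
\[
[X,X^2]\equiv-X^4\pmod{X,X^2,X^3}.
\]
This is non-zero modulo $\mathbf1,z$ as well, since $N-1\ge6$. For the section $x=z_i$, the plane is spanned by $e_i$ and $Y=(1/(z_h-z_i))_{h\ne i}$, and $[e_i,Y]=Y^2$ lies in the osculating space. The marked sections are thus characterized by the field $\mathcal C$ alone. So $\Phi$ preserves them, and is a relabelling.
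\end{proof}

The case $n=3$ of this last theorem is left open. There the argument fails, and for half-integral weights every isogeny correspondence between Jacobians of genus-two curves satisfies (\ref{eq:local}).

\end{document}
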